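\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Almost-equidistant sets and triangle-free graphs]{On almost-equidistant sets and the second eigenvalue of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Almost-equidistant sets, distance matrices, triangle-free graphs, second eigenvalue.}
\subjclass[2020]{52C10 ; 05C50 ; 05B25.}

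\begin{abstract}
A set is almost-equidistant if any three of its points include two at distance one. Polyanskii conjectured that such a set in $\dR^d$ has $O(d)$ points. We disprove the stable form of this conjecture: for every small $\veps>0$, there are almost-equidistant sets with two distances and $c\,\veps^4 d^{7/6}$ points, all within distance $\veps$ of a $d$-dimensional subspace. These sets come from explicit triangle-free $k$-regular graphs on $n$ vertices with second eigenvalue at most $2n/k$, where $k$ ranges from about $n^{2/3}$ to $n^{5/7}$. This is optimal up to a constant among all regular graphs, and at the end of the range the second eigenvalue is of order $k^{2/5}$. The case $\veps=0$ of the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be distinct points of a Euclidean space. They form an \emph{almost-equidistant} set if, among any three of them, some two are at distance $1$. Equivalently, the $n\times n$ matrix $U$ with zero diagonal and
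\begin{equation}\label{eq:defU}
U_{ij}=\|X_i-X_j\|^2-1,\qquad i\ne j,
\end{equation}
is supported on the edges of a triangle-free graph. We denote by $f(d)$ the largest size of an almost-equidistant set in $\dR^d$.

On a sphere of radius at most $1/\sqrt2$, such a set has at most $2d+2$ points, see Rosenfeld \cite{Ros} and Bezdek and L\'angi \cite{BL}. In general, Balko, P\'or, Scheucher, Swanepoel and Valtr \cite{BPSSV} proved that $2d+4\leq f(d)=O(d^{3/2})$ for $d\geq 3$. The exponent was lowered to $13/9$ by Polyanskii \cite{Pol1} and to $4/3$ by Kupavskii, Mustafa and Swanepoel \cite{KMS}. Polyanskii \cite[Conjecture 12]{Pol1} conjectured that $f(d)=O(d)$.

These upper bounds compare the rank of a distance matrix with the traces of its first powers. Such arguments can tolerate a small displacement of the points into extra dimensions. This leads to the stable form of the problem. Let $f_\veps(d)$ be the largest size of an almost-equidistant set, in a Euclidean space of any dimension, whose points are all within distance $\veps$ of an affine subspace of dimension $d$. The unit distances are still required to be exact, and $f_0=f$. Throughout, $c$ and $C$ are positive absolute constants which may change from line to line. Our first result is that $f_\veps$ is superlinear for every $\veps>0$.

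\begin{theorem}\label{th:sets}
For all $d\geq1$ and $0<\veps\leq1/2$,
$$
c\,\veps^4 d^{7/6}\leq f_\veps(d)\leq C d^{4/3}.
$$
The lower bound is achieved by sets with at most two distances.
\end{theorem}

The new part is the lower bound. The upper bound is an adaptation of the argument of Polyanskii \cite{Pol2}, and its proof also shows that the linear bound on spheres of radius at most $1/\sqrt2$ is stable. Theorem \ref{th:sets} does not decide whether $f(d)=O(d)$. It shows that any proof of this bound has to break down under perturbations of size $d^{-\gamma}$, for each $\gamma<1/12$.

If $B$ is a real symmetric matrix of size $n$, we write $\lambda_1(B)\geq\dots\geq\lambda_n(B)$ for its eigenvalues. A triangle-free graph with adjacency matrix $A$ and $\lambda_2(A)>0$ is a natural source of almost-equidistant sets with two distances. For a $k$-regular graph, the resulting dimension is governed by the rank of $A-\lambda_2(A)I$, where $I$ is the identity matrix. If $k=o(n)$, this rank can be $o(n)$ only when $\lambda_2(A)=o(\sqrt k)$, far below the Alon--Boppana value. R\"aty, Sudakov and Tomon \cite{RST} proved that, for $n$ large and $k\leq n^{3/4}$, every $k$-regular graph on $n$ vertices satisfies
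\begin{equation}\label{eq:RST}
\lambda_2(A)\geq c\min\big(\sqrt k,\;n/k\big),
\end{equation}
see also Balla \cite{Bal} and Ihringer \cite{Ihr}. Hence the degree has to be much larger than $n^{2/3}$.

The graphs used in \cite{RST} to attain \eqref{eq:RST} in this range contain many triangles. Alon \cite{Alon} constructed triangle-free graphs which attain \eqref{eq:RST} when $k$ is of order $n^{2/3}$, see also Conlon \cite{Con}. Beyond this degree, the classical candidates are triangle-free strongly regular graphs, but only seven primitive ones are known \cite{BvM}. To our knowledge, no sequence of triangle-free regular graphs with $k=o(n)$ and $\lambda_2(A)=o(\sqrt k)$ has appeared in the literature. We construct such sequences.

\begin{theorem}\label{th:graphs}
Let $q=2^m$ with $m\geq3$ odd, and let $1\leq h\leq q$ be an integer. There is a triangle-free $k$-regular graph on $n$ vertices with
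$$
n=hq^6,\qquad k=hq^3(q-1),\qquad \lambda_2(A)\leq 2q^2\leq \frac{2n}{k}.
$$
In particular, for $h=q$, we have $k\sim n^{5/7}$ and $\lambda_2(A)\leq(2+o(1))k^{2/5}$.
\end{theorem}

Up to constant factors in $n$ and $k$, these parameters cover the range $n^{2/3}\leq k\leq n^{5/7}$. By \eqref{eq:RST}, forbidding triangles thus does not change the order of the least possible second eigenvalue in this range. For $h=q$, every bisection of the graph cuts at least $kn/4-O(k^{2/5}n)$ edges. So Verstraete's conjecture on positive discrepancy, disproved in \cite{RST}, fails even for triangle-free graphs.

Polyanskii \cite[Problem 19]{Pol2} asked for the least rank of $A-\lambda_2(A)I$ over triangle-free graphs with $\lambda_2(A)>0$. He noted that a construction of Codenotti, Pudl\'ak and Resta \cite{CPR} gives rank $O(n^{3/4})$ if $\lambda_2(A)$ is replaced by an unrestricted positive eigenvalue. We obtain a power saving with an eigenvalue whose ratio to $\lambda_2(A)$ is arbitrarily close to $1$.

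\begin{theorem}\label{th:rank}
For all $n\geq2$ and $0<\veps\leq1$, there are a triangle-free graph on $n$ vertices and a number $\theta>0$ such that
$$
\lambda_2(A)\leq(1+\veps)\theta\qquad\text{and}\qquad \rank(A-\theta I)\leq C\veps^{-2}n^{12/13}.
$$
\end{theorem}

The proof of Theorem \ref{th:graphs} uses only basic facts on finite fields. For Theorems \ref{th:sets} and \ref{th:rank}, we need in addition the partition theorem of Marcus, Spielman and Srivastava.

\begin{theorem}[{\cite[Corollary 1.5]{MSS}}]\label{th:MSS}
Let $w_1,\dots,w_p$ be vectors of a finite-dimensional Hilbert space such that $\sum_i w_iw_i^*=I$ and $\|w_i\|^2\leq\delta$ for all $i$. For every integer $\ell\geq1$, the indices can be partitioned into $\ell$ sets, each of which, say $Z$, satisfies
$$
\Big\|\sum_{i\in Z}w_iw_i^*\Big\|\leq\Big(\frac1{\sqrt\ell}+\sqrt\delta\Big)^2.
$$
\end{theorem}

Let us describe the construction. The vertices are quadratic polynomials in two variables over the field with $Q=q^2$ elements. Two of them are adjacent when their graphs meet in exactly one point. We split the vertices into $q$ parts, in such a way that two polynomials from different parts agree at either $1$ or $Q+1$ points. The number of agreements is a Gram matrix of rank at most $Q^3$. This gives
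$$
A=S+(1+1/Q)J-L,
$$
where $J$ is the all-ones matrix, $L$ is positive semidefinite of low rank, and $S$ is supported inside the parts. It follows that $\lambda_2(A)\leq\|S\|$. On the other hand, a triangle can occur only if three of the surfaces are tangent at a common point. We exclude this by placing two of the coefficients on an elliptic paraboloid over the subfield with $q$ elements. The same choice forces $\|S\|\leq2Q$.

Families of binary quadratic forms with anisotropic differences are classical. They encode the flock generalized quadrangles of Kantor \cite{Kan}, Payne \cite{Pay} and Thas \cite{Thas}. It is also classical that an elliptic quadric in three-space has no three collinear points. What makes our graphs dense is that we allow degenerate differences inside each part, and leave the corresponding pairs non-adjacent.

\section{Proofs}

\subsection{Binary quadratic forms}

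Fix $q=2^m$ with $m\geq3$ odd, and set $Q=q^2$ and $\dK=\dF_q$. As $m$ is odd, the polynomial $y^2+y+1$ has no root in $\dK$. Let $\omega$ be a root and $\dF=\dK(\omega)=\dF_Q$. The map $\pi(y)=y+y^q$ from $\dF$ to $\dK$ is $\dK$-linear, its kernel is $\dK$, and $\pi(\omega)=1$. The absolute trace $\Tr:\dF\to\dF_2$ is $\pi$ followed by the absolute trace of $\dK$. Since $m$ is odd,
\begin{equation}\label{eq:trace}
\Tr(y+\omega)=1\qquad\text{for all }y\in\dK.
\end{equation}
We recall that $\Tr(y^2)=\Tr(y)$, and that $y^2+y=b$ is solvable in $\dF$ if and only if $\Tr(b)=0$.

Consider a form $N(\xi,\eta)=\alpha\xi^2+\tau\xi\eta+\gamma\eta^2$ over $\dF$. We call $\tau$ its \emph{middle coefficient}. For $p,p'\in\dF^2$,
\begin{equation}\label{eq:polar}
N(p+p')=N(p)+N(p')+\tau\det(p,p').
\end{equation}
The form is \emph{anisotropic} if it vanishes only at the origin. The next lemma is standard.

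\begin{lemma}\label{le:forms}
Assume that $\tau\ne0$ and let $e,e'\in\dF^2$ with $\det(e,e')=1$. Then $N$ is anisotropic if and only if $\Tr(N(e)N(e')/\tau^2)=1$. In this case, $N$ takes each nonzero value exactly $Q+1$ times.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $N(\xi e+\eta e')=N(e)\xi^2+\tau\xi\eta+N(e')\eta^2$. We may thus assume that $(e,e')$ is the canonical basis. If $\alpha=0$, the form is isotropic and the trace is $0$. Otherwise, the substitution $\xi=\tau y/\alpha$ turns $N(\xi,1)=0$ into $y^2+y=\alpha\gamma/\tau^2$, which gives the criterion. An anisotropic form equals $\alpha(\xi+\mu\eta)^{Q+1}$ for some $\mu\in\dF_{Q^2}\setminus\dF$, and the norm map from $\dF_{Q^2}^*$ onto $\dF^*$ has fibers of size $Q+1$.
\end{proof}

Our control of triangles rests on the following property.

\begin{lemma}[Common point of tangency]\label{le:tangent}
Let $N_1,N_2,N_3$ be anisotropic forms with nonzero middle coefficients, and let $p_1,p_2,p_3\in\dF^2$. If the polynomial $\sum_i N_i(p+p_i)$ in the variable $p$ is zero, then $p_1=p_2=p_3$.
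\end{lemma}

\begin{proof}
Let $\tau_i$ be the middle coefficient of $N_i$. By \eqref{eq:polar}, the terms of degree two and one give
$$
N_1+N_2+N_3=0,\qquad \tau_1+\tau_2+\tau_3=0,\qquad \tau_1p_1+\tau_2p_2+\tau_3p_3=0.
$$
Hence there is $e\in\dF^2$ such that $p_1+p_3=\tau_2e$ and $p_2+p_3=\tau_1e$. Evaluating the polynomial at $p_3$, we find $\tau_2^2N_1(e)=\tau_1^2N_2(e)$. So, for some $\beta\in\dF$, the equality $N_i(e)=\beta\tau_i^2$ holds for $i=1,2$. By addition, it also holds for $i=3$.

Suppose that $e\ne0$ and choose $e'$ with $\det(e,e')=1$. Lemma \ref{le:forms} gives $\Tr(\beta N_i(e'))=1$ for $i=1,2,3$. The sum of these three traces is $1$, whereas $\sum_iN_i(e')=0$. This contradiction shows that $e=0$.
\end{proof}

\subsection{The graph}

Fix a set $H\subset\dK$ with $h\geq 1$ elements. For $t,r\in\dK$, put
$$
x(t,r)=r+\omega(r^2+rt+t^2)\in\dF.
$$
The vertex set is $V=\dK\times\dK\times H\times\dF\times\dF$, so that $|V|=hq^6$. To a vertex $u=(t,r,s,v,z)$ we attach the polynomial
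$$
P_u(\xi,\eta)=(s+\omega t)\xi^2+t\xi\eta+t\eta^2+x(t,r)\xi+v\eta+z.
$$
We write $x=x(t,r)$, and we use primes for the coordinates of a second vertex $u'$. We join $u$ and $u'$ if $t\ne t'$ and $P_u+P_{u'}$ has exactly one zero in $\dF^2$. Let $A$ be the adjacency matrix of this graph. Our three constructions are consequences of the next statement, where $\preceq$ is the usual order on symmetric matrices.

\begin{proposition}\label{prop:main}
The graph is triangle-free and regular of degree $hq^3(q-1)$. Moreover,
\begin{equation}\label{eq:dec}
A=S+(1+1/Q)J-L,
\end{equation}
where $L$ and $S$ are real symmetric matrices such that
\begin{enumerate}
\item[(i)] $L\succeq0$ and $\rank(L)\leq q^6+q$,
\item[(ii)] $0\preceq S\preceq2QI$ and $S_{uu}=Q-1$ for all $u\in V$,
\item[(iii)] $\rank(S-QI)\leq h^2q^5$.
\end{enumerate}
\end{proposition}

For $Z\subset V$, let $B_Z$ be the principal submatrix of a matrix $B$ on $Z$. By \eqref{eq:dec} and (i), the quadratic form of $A_Z$ is at most that of $S_Z$ on the vectors whose coordinates sum to zero. If $|Z|\geq2$, the Courant--Fischer formula yields
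\begin{equation}\label{eq:lambda2}
\lambda_2(A_Z)\leq\|S_Z\|.
\end{equation}
Taking $Z=V$ and using (ii), we obtain Theorem \ref{th:graphs}.

\subsection{Proof of Proposition \ref{prop:main}}

We first treat the edges and the triangles, and then diagonalize $S$ explicitly.

\subsubsection*{Step 1 : pairs with $t\ne t'$}

Set $\tau=t+t'\ne0$. The quadratic part of $P_u+P_{u'}$ is
$$
N(\xi,\eta)=(s+s'+\omega\tau)\xi^2+\tau\xi\eta+\tau\eta^2.
$$
Since $(s+s')/\tau\in\dK$, this form is anisotropic by \eqref{eq:trace} and Lemma \ref{le:forms}. From \eqref{eq:polar},
\begin{equation}\label{eq:center}
(P_u+P_{u'})(p)=N(p+p_{uu'})+N(p_{uu'})+z+z',\qquad
p_{uu'}=\Big(\frac{v+v'}{t+t'},\frac{x+x'}{t+t'}\Big).
\end{equation}
Thus $P_u+P_{u'}$ has one zero if $z+z'=N(p_{uu'})$, and $Q+1$ zeros otherwise. Given $u$ and $(t',r',s',v')$ with $t'\ne t$, exactly one value of $z'$ gives a neighbor of $u$. The degree is therefore $(q-1)qhQ=hq^3(q-1)$.

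\subsubsection*{Step 2 : absence of triangles}

Assume that $u_1,u_2,u_3$ form a triangle. Their first coordinates $t_1,t_2,t_3$ are distinct. The three polynomials $P_{u_i}+P_{u_j}$, $i<j$, add up to zero. By \eqref{eq:center}, each of them is an anisotropic form translated by $p_{u_iu_j}$. Lemma \ref{le:tangent} shows that these three points coincide. Write their second coordinate as $\rho+\omega\rho'$ with $\rho,\rho'\in\dK$. Then, for all $i\ne j$,
$$
x(t_i,r_i)+x(t_j,r_j)=(\rho+\omega\rho')(t_i+t_j).
$$
We separate the components in the basis $(1,\omega)$. There are $b,b'\in\dK$ such that, for $i=1,2,3$,
$$
r_i=\rho t_i+b,\qquad r_i^2+r_it_i+t_i^2=\rho't_i+b'.
$$
After substitution, $t_1,t_2,t_3$ are roots of a polynomial of degree two with leading coefficient $\rho^2+\rho+1\ne0$. This is impossible.

\subsubsection*{Step 3 : the Gram matrix}

Let $G_{uu'}$ be the number of zeros of $P_u+P_{u'}$ in $\dF^2$. Then $G$ is the Gram matrix of the indicator functions of the sets $\{(p,P_u(p)):p\in\dF^2\}\subset\dF^3$. In particular, $G\succeq0$ and $\rank(G)\leq Q^3$.

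If $t\ne t'$, Step 1 gives $G_{uu'}=Q+1-QA_{uu'}$. If $t=t'$, then
$$
P_u+P_{u'}=(s+s')\xi^2+(x+x')\xi+(v+v')\eta+z+z'.
$$
When $v\ne v'$, this polynomial has $Q$ zeros. When $v=v'$, it has $Q\nu_{uu'}$ zeros, where
$$
\nu_{uu'}=\big|\{\xi\in\dF:(s+s')\xi^2+(x+x')\xi+z+z'=0\}\big|.
$$
We define
$$
T_{uu'}=\IND(t=t'),\qquad S_{uu'}=\IND(t=t',\,v=v')\,(\nu_{uu'}-1).
$$
The three cases combine into the identity
$$
G=(Q+1)J-T-QA+QS.
$$
This is \eqref{eq:dec} with $L=(G+T)/Q$. As $T\succeq0$ and $\rank(T)=q$, we get (i). It is also clear that $S_{uu}=Q-1$.

\subsubsection*{Step 4 : diagonalization of $S$}

Let $\psi(y)=(-1)^{\Tr(y)}$. By orthogonality of characters and the identity $\psi(y)=\psi(y^2)$,
$$
\nu_{uu'}=\frac1Q\sum_{a\in\dF}\psi(az)\psi(az')\sum_{\xi\in\dF}\psi\Big(\big(a(s+s')+a^2(x+x')^2\big)\xi^2\Big).
$$
Squaring permutes $\dF$. The inner sum is thus $Q$ if the coefficient of $\xi^2$ vanishes, and $0$ otherwise. The term $a=0$ contributes $1$, so that
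\begin{equation}\label{eq:nu}
\nu_{uu'}-1=\sum_{a\ne0}\psi(az)\psi(az')\,\IND\big(s+ax^2=s'+ax'^2\big).
\end{equation}

For $a\ne0$, we partition the quadruples $(t,r,s,v)$ according to the value of $(t,v,s+ax^2)$, and we call the blocks \emph{$a$-classes}. To each $a$-class $\cC$, we associate the vector of $\dR^V$
$$
\phi_{a,\cC}(u)=\psi(az)\,\IND\big((t,r,s,v)\in\cC\big).
$$
By \eqref{eq:nu},
\begin{equation}\label{eq:S}
S=\sum_{a\ne0}\ \sum_{\cC}\phi_{a,\cC}\,\phi_{a,\cC}^T.
\end{equation}
Two of these vectors with the same $a$ have disjoint supports. Two vectors with different values of $a$ are orthogonal, as one sees by summing over $z$. Hence $S\succeq0$, and its nonzero eigenvalues are the numbers $\|\phi_{a,\cC}\|^2=Q|\cC|$.

\subsubsection*{Step 5 : size of the classes}

Consider the $a$-class with given $t$, $v$ and $s+ax^2=b$. Its elements are determined by their coordinate $r$. The square root is an automorphism of $\dF$ which preserves $\dK$. Since $s\in\dK$, we get $\sqrt b+\sqrt a\,x(t,r)\in\dK$, that is,
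$$
\pi(\sqrt b)+\pi(\sqrt a)\,r+\pi(\omega\sqrt a)\,(r^2+rt+t^2)=0.
$$
The elements $\sqrt a$ and $\omega\sqrt a$ do not both lie in $\dK$. So the left-hand side is a polynomial in $r$ of degree one or two. It follows that $|\cC|\leq2$, which proves (ii).

Finally, fix one of the $hq^4$ quadruples. There are $hq-1$ other quadruples with the same $t$ and $v$. For each of them, $(s',x')\ne(s,x)$, and the equation $s+ax^2=s'+ax'^2$ has at most one solution $a$. The fixed quadruple is therefore alone in its $a$-class for at least $Q-hq$ nonzero values of $a$. By \eqref{eq:S}, the eigenvalue $Q$ of $S$ has multiplicity at least $hq^4(Q-hq)=|V|-h^2q^5$. This gives (iii), and Proposition \ref{prop:main} is proved.

\subsection{Passing to an induced subgraph}

The norm of $S$ may be about twice its diagonal entries. We remove this factor two by keeping only a fixed proportion of the vertices.

\begin{lemma}\label{le:paving}
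For every integer $\ell\geq1$, there is $Z\subset V$ such that
$$
|Z|\geq\frac{hq^6}{\ell}\qquad\text{and}\qquad\|S_Z\|\leq Q\big(1+\sqrt{2/\ell}\big)^2.
$$
\end{lemma}

\begin{proof}
Let $B=S/(2Q)$ and let $(w_u)_{u\in V}$ be the columns of $B^{1/2}$. By (ii), $\|w_u\|^2\leq1/2$ and $\sum_uw_uw_u^T=B\preceq I$. The matrix $I-B$ is a finite sum of matrices $ww^T$ with $\|w\|^2\leq1/2$. We add these vectors to the family and apply Theorem \ref{th:MSS} with $\delta=1/2$. One of the $\ell$ sets meets $V$ in a set $Z$ with $|Z|\geq|V|/\ell$. As $B_Z$ is the Gram matrix of $(w_u)_{u\in Z}$,
$$
\|B_Z\|=\Big\|\sum_{u\in Z}w_uw_u^T\Big\|\leq\big(\ell^{-1/2}+2^{-1/2}\big)^2.
$$
It remains to multiply by $2Q$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sets} : lower bound}

If $d<8^6+8$, a regular simplex suffices, provided that $c$ is small. Otherwise, let $q$ be the largest odd power of $2$ with $q^6+q\leq d$. Then $q\geq8$ and $q\geq d^{1/6}/5$. If $\veps<1/q$, then $\veps^4d^{7/6}\leq Cd$ and a regular simplex suffices again. We may thus assume that $1/Q\leq\veps^2$.

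Take $h=q$ and $\ell=\lceil8\veps^{-4}\rceil$, and set
$$
\beta=\sqrt{2/\ell}\leq\veps^2/2,\qquad\theta=Q(1+\beta)^2.
$$
The set $Z$ of Lemma \ref{le:paving} has at least $\veps^4q^7/9\geq c\,\veps^4d^{7/6}$ elements. Both $L_Z$ and $\theta I-S_Z$ are positive semidefinite, and $\rank(L_Z)\leq d$. We can therefore find vectors $Y_u\in\dR^d$ and $Y'_u\in\dR^Z$, $u\in Z$, whose Gram matrices are respectively $L_Z/(2\theta)$ and $(\theta I-S_Z)/(2\theta)$. By \eqref{eq:dec}, the points $X_u=(Y_u,Y'_u)$ have Gram matrix
$$
\frac1{2\theta}\big(\theta I+(1+1/Q)J-A_Z\big).
$$
Consequently, for $u\ne u'$,
$$
\|X_u-X_{u'}\|^2=1+\frac{A_{uu'}}{\theta}.
$$
These points are distinct and determine at most two distances. They form an almost-equidistant set because the graph is triangle-free. The squared distance from $X_u$ to $\dR^d\times\{0\}$ is
$$
\|Y'_u\|^2=\frac{\theta-Q+1}{2\theta}\leq\frac{1-(1+\beta)^{-2}}2+\frac1{2Q}\leq\beta+\frac1{2Q}\leq\veps^2.
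$$
This proves the lower bound.

\subsection{Proof of Theorem \ref{th:sets} : upper bound}

We follow the strategy of \cite{Pol2}, with an estimate on the tail of the spectrum in place of the rank. Let $X_1,\dots,X_n$ be almost-equidistant and within distance $1/2$ of a $d$-dimensional affine subspace. We translate the points so that $\sum_iX_i=0$. We may assume that $n\geq Kd$, where $K$ is a large absolute constant.

\subsubsection*{Step 1 : tail of the spectrum}

Take any $p$ of the points, subtract their barycenter, and let $B$ be their Gram matrix. Projecting on the direction of the subspace and on its orthogonal complement, we write $B=B'+B''$. Both terms are positive semidefinite and $\rank(B')\leq d$. Also $\tr(B'')\leq p/4$, since centering does not increase the sum of the squared norms. Weyl's inequality $\lambda_{i+d}(B)\leq\lambda_i(B'')$ gives
\begin{equation}\label{eq:tail}
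\sum_{i>d}\lambda_i(B)\leq p/4.
\end{equation}
If the $p$ points are pairwise at distance $1$, then $B$ has $p-1$ eigenvalues equal to $1/2$. In this case, \eqref{eq:tail} implies that $p\leq2d+2$.

\subsubsection*{Step 2 : the norms}

Let $\Gamma$ be the Gram matrix of $X_1,\dots,X_n$, and put $b_i=\|X_i\|^2-1/2$ and $\delta=\max_i|b_i|$. If $\IND$ is the all-ones vector, the matrix \eqref{eq:defU} is
\begin{equation}\label{eq:U}
U=I+b\IND^T+\IND b^T-2\Gamma.
\end{equation}
Its row sums are $R_i=1+nb_i+\sum_jb_j$, and their mean is $1+2\sum_jb_j$. Thus $n\delta\leq1+2\max_i|R_i|$.

Fix $i$, and let $D=\{j:U_{ij}\ne0\}$ and $p=|D|$. The points indexed by $D$ are pairwise at distance $1$. So $p\leq2d+2$, and $2\langle X_j,X_l\rangle=b_j+b_l$ for distinct $j,l\in D$. Hence
$$
\Big\|\sum_{j\in D}X_j\Big\|^2=\frac p2+p\sum_{j\in D}b_j\leq\frac p2+p^2\delta.
$$
Summing \eqref{eq:U} over $j\in D$ and using the Cauchy--Schwarz inequality, we find
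$$
|R_i|\leq2p\delta+2\sqrt{(1/2+\delta)(p/2+p^2\delta)}\leq C\big(d\delta+d\sqrt\delta+\sqrt d\big).
$$
We deduce that $n\delta\leq C(d\delta+d\sqrt\delta+\sqrt d)$. For $K$ large, $Cd\delta\leq n\delta/4$. Moreover, $Cd\sqrt\delta\leq n\delta/4+C^2d^2/n$. It follows that $n\delta\leq C(\sqrt d+d^2/n)$. Increasing $K$ if necessary and using \eqref{eq:U} again, we arrive at
\begin{equation}\label{eq:top}
\delta\leq1/8,\qquad\lambda_1(U)\leq1+2n\delta\leq C\big(\sqrt d+d^2/n\big).
\end{equation}

\subsubsection*{Step 3 : the third moment}

Let $\gamma_i=\lambda_i(\Gamma)$. By \eqref{eq:U}, the compression of $U$ to $\IND^\perp$ has eigenvalues $1-2\gamma_i$, $1\leq i\leq n-1$. Since $U$ has zero diagonal and triangle-free support, $\tr(U^3)=0$. Cauchy's interlacing theorem and the inequality $(1-2\gamma)^3\leq2-\gamma^3$, valid for $\gamma\geq0$, give
$$
0\leq\lambda_1(U)^3+\sum_{i=1}^{n-1}(1-2\gamma_i)^3\leq\lambda_1(U)^3+2n-\sum_{i=1}^{d}\gamma_i^3.
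$$
From \eqref{eq:tail} and \eqref{eq:top}, $\sum_{i\leq d}\gamma_i\geq n(1/2-\delta)-n/4\geq n/8$. By convexity,
\begin{equation}\label{eq:cubic}
n^3\leq512\,d^2\big(2n+\lambda_1(U)^3\big).
\end{equation}
If $n\geq d^{4/3}$, then $\lambda_1(U)^3\leq Cd^2$ by \eqref{eq:top}, and \eqref{eq:cubic} yields $n\leq Cd^{4/3}$. The proof of Theorem \ref{th:sets} is complete.

If, in addition, the points lie on a sphere of radius $\rho\leq1/\sqrt2$, then $U\preceq I+(2\rho^2-1)J\preceq I$. In that case \eqref{eq:cubic} gives $n\leq Cd$, as claimed in the introduction.

\subsection{Proof of Theorem \ref{th:rank}}

Let $\ell=\lceil18\veps^{-2}\rceil$, so that $(1+\sqrt{2/\ell})^2\leq1+\veps$. Let $q\geq8$ be the least odd power of $2$ such that $q^{13/2}\geq\ell n$, and take $h=\lceil\sqrt q\rceil$. Lemma \ref{le:paving} provides a set with at least $n$ vertices. Let $Z$ consist of any $n$ of them. The graph induced on $Z$ is triangle-free, and \eqref{eq:lambda2} gives $\lambda_2(A_Z)\leq(1+\veps)Q$. By \eqref{eq:dec}, (i) and (iii),
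$$
\rank(A_Z-QI)\leq h^2q^5+1+q^6+q\leq6q^6.
$$
Since $q\leq8(\ell n)^{2/13}$, the right-hand side is at most $C\veps^{-2}n^{12/13}$. Theorem \ref{th:rank} follows with $\theta=Q$.

\end{document}
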